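\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\td}{\operatorname{t.d.}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{$\diamondsuit$\bigskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Heights and catenarity in tensor products\\ of algebras over a field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\hrule\medskip
\noindent{\large\bf Abstract}\medskip

\noindent We give a formula for the height of any prime ideal in a tensor product of two algebras over a field, one of which has finite transcendence degree. It holds up to an error bounded by a valuation-theoretic defect of that factor, and we characterize the algebras whose quotients satisfy it exactly against every second factor. For Noetherian factors in characteristic zero, we prove that the tensor product is a stably strong S-ring and find necessary and sufficient conditions for universal catenarity. In particular, a tensor product of two excellent normal domains is catenarian if and only if it is locally Noetherian. Examples show that neither the dimension nor the catenarity of a tensor product is determined by ring-theoretic invariants of the separate factors.
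\medskip\hrule\bigskip

\section{Introduction}

Rings are commutative and unital, $k$ is a field, and undecorated tensor products are taken over $k$. The symbol $\subset$ means strict inclusion. If $p$ is a prime of a $k$-algebra $A$, then $\kappa(p)$ is its residue field, $t(p):=\td(\kappa(p):k)$, and $t(A):=\sup_p t(p)$. We write $p[n]$ for the extension of $p$ to $A[n]:=A[X_1,\dots,X_n]$. A prime $P$ of $A\otimes B$ \emph{lies over} $(p,q)$ if $P\cap A=p$ and $P\cap B=q$, and we then put
\[
\delta(P):=\htt\bigl(P/(p\otimes B+A\otimes q)\bigr).
\]
A domain $A$ with $t(A)<\infty$ is an AF-domain if $\htt(p)+t(p)=t(A)$ for every prime $p$. General references are [11] and [12].

The problem of computing $\dim(A\otimes B)$ begins with Sharp [13], who solved it for two fields. Wadsworth [16] solved it when one factor is an AF-domain. Bouchiba, Girolami and Kabbaj treated AF-rings [6] and pairs of pullbacks [7]. With $B$ arbitrary, Bouchiba obtained formulas when $A[X]$ is an AF-domain [2] and when $A$ is a suitable pullback of AF-domains [3]; see [4] for more general base rings. All of these results keep one factor close to the AF condition.

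Bouchiba, Dobbs and Kabbaj [5] approached the general problem through chain conditions. Recall that $R$ is a strong S-ring if $P[X]\subset Q[X]$ are adjacent whenever $P\subset Q$ are adjacent primes of $R$, and is a stably strong S-ring if every $R[n]$ is a strong S-ring. As in [5], $R$ satisfies $(Q_1)$ if its primes have finite height and $\htt(Q)=1+\htt(P)$ for all adjacent $P\subset Q$. It is catenarian if, in addition, its minimal primes are pairwise comaximal (MPC), and universally catenarian if every $R[n]$ is catenarian. The authors of [5] sought necessary and sufficient conditions for $A\otimes B$ to have these properties. Their main results concern the case where one factor is a field, and they exhibited a discrete valuation ring $V$ for which $V\otimes V$ is not catenarian.

This paper addresses both problems when neither factor is a field or an AF-domain. In Section 2 we attach to primes $p$ of $A$ and $q$ of $B$ a number $\sigma(p,q)$, which can be computed from heights in polynomial rings over quotients of $A$ and of $B$. We also define a defect $\partial(p)\geq0$, which depends only on $A$. The main result of Section 3 (Theorem 3.1) is that, for $t(A)<\infty$ and arbitrary $B$,
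\[
\sigma(p,q)+\delta(P)\ \leq\ \htt(P)\ \leq\ \sigma(p,q)+\delta(P)+\partial(p).
\]
Since $\dim(A\otimes B)\geq\min\{t(A),t(B)\}$, this applies to every finite-dimensional tensor product. Theorem 3.5 shows that the left inequality is an equality for all quotients of $A$ and all $B$ precisely when the defect vanishes. Theorem 3.6 gives equality whenever $A[X,Y]$ is an AF-domain, which goes beyond the hypotheses of [16] and [2].

Section 4 concerns Noetherian factors, in characteristic zero or under a separability assumption. The tensor product, although often not Noetherian, is a stably strong S-ring, and its heights obey an exact recursion (Theorem 4.2). Theorem 4.3 characterizes universal catenarity. For factors that are universally catenarian with Cohen--Macaulay formal fibres, it asserts that
\[
A\otimes B\ \text{satisfies}\ (Q_1)\iff A\otimes B\ \text{is locally Noetherian}.
\]

When both factors have positive defect, Theorem 3.1 is only an estimate, and Section 5 shows that no formula in the separate factors can replace it. We construct discrete valuation rings $V,W$ over $\CC$, isomorphic by a ring isomorphism preserving the subfield $\CC$, such that $V\otimes W$ is universally catenarian of dimension $2$ while $V\otimes V$ is non-catenarian of dimension $3$.

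Several ideas are borrowed. Measuring heights in polynomial rings by residue fields of valuations goes back to Jaffard [10]. The invariant $\tau$ below and formula (3.2) appear in this form in Tran, Vo and Nguyen [15, Section 2], and Lemmas 3.2 and 3.3 adapt their two arguments to tensor products. Diagonal primes, and the observation that the two factors can interact when the AF condition fails, are due to Wadsworth [16, Section 4]. Detecting the Noetherian property by flatness of a map into a completion is a method of Heinzer, Rotthaus and Wiegand [9].

\section{Preliminaries}

In this section and the next, $A$ and $B$ are $k$-algebras and $t(A)<\infty$. We collect the facts about fibres that will be needed and define $\partial$ and $\sigma$.

The primes of $A\otimes B$ over $(p,q)$ correspond, with their order, to the primes of $\kappa(p)\otimes\kappa(q)$ [16, Proposition 2.3]. By [13], that ring has dimension $\min\{t(p),t(q)\}$. So this number is the largest value of $\delta$ over $(p,q)$.

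\begin{lem}
If $P$ lies over $(p,q)$, then $\delta(P)=t(p)-\td(\kappa(P):\kappa(q))$.
\end{lem}

\pf Let $x$ be a transcendence basis of $\kappa(p)$ over $k$. The ring $\kappa(p)\otimes\kappa(q)$ is integral and free over $k(x)\otimes\kappa(q)$. Contraction therefore preserves heights and residual transcendence degrees. The smaller ring is a localization of the polynomial ring $\kappa(q)[x]$, where the formula is classical. \epf

For primes $p\subset p'$ of any ring $C$, put
\[
\tau(p,p'):=\sup_V\ \td(\kappa(V):\kappa(p')),
\]
where $V$ ranges over the valuation rings of $\kappa(p)$ dominating $(C/p)_{p'}$, and $\kappa(V)$ is the residue field of $V$. We use the standard fact that, in an extension of valued fields, the transcendence degree of the residue extension is at most that of the field extension. We also use that a nontrivial valuation, trivial on $k$, lowers a finite transcendence degree over $k$ by at least one on passing to the residue field. Thus for primes $p\subset p'$ of $A$,
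\begin{equation}
1+\tau(p,p')\leq t(p)-t(p').
\end{equation}
In particular, chains of primes of $A$ have bounded length.

The \emph{defect} of a pair of adjacent primes of $A$ is
\[
\partial(p,p'):=t(p)-t(p')-1-\tau(p,p')\geq0 .
\]
It vanishes exactly when $(A/p)_{p'}$ is dominated by a valuation ring of $\kappa(p)$ whose residue field has transcendence degree $t(p)-1$ over $k$. Let $\partial(p)$ be the largest sum of the defects along a saturated chain ending at $p$. We call $A$ \emph{defect-free} if every adjacent pair has defect zero.

\begin{pro}
a) Finitely generated $k$-algebras and catenarian AF-domains are defect-free. So are quotients and localizations of defect-free algebras.

\noindent b) Let $T$ be a defect-free domain, $M$ a maximal ideal of $T$, and $D$ a defect-free $k$-subalgebra of $T/M$. Then the inverse image $A$ of $D$ in $T$ is defect-free.
\end{pro}

\pf a) In the first two cases adjacent primes satisfy $t(p)-t(p')=1$. The rest is clear from the definition.

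b) Let $p\subset p'$ be adjacent in $A$. If $M\subseteq p$, the pair comes from $D$. If $M\not\subseteq p'$, then $A_{p'}$ is a localization of $T$. In the remaining case $p=\tilde p\cap A$ for a prime $\tilde p$ of $T$ with $\kappa(\tilde p)=\kappa(p)$. We have $\tilde p\subset M$, since otherwise $p+M=A$. Hence $p'=M$, and $\tilde p\subset M$ are adjacent in $T$. A valuation ring showing that $\partial(\tilde p,M)=0$ in $T$ also shows that $\partial(p,p')=0$ in $A$. \epf

Order $\operatorname{Spec}(A)\times\operatorname{Spec}(B)$ componentwise. A \emph{path} to $(p,q)$ is a finite strictly increasing sequence of pairs ending at $(p,q)$. A step from $(p,q)$ to $(p',q')$ has one of three types, with the following weights:
\[
\begin{array}{ll}
\text{horizontal } (q=q'): & 1+\min\{\tau(p,p'),\,t(q)\},\\[2pt]
\text{vertical } (p=p'): & 1+\min\{\tau(q,q'),\,t(p)\},\\[2pt]
\text{diagonal (otherwise)}: & 1+\min\{\tau(q,q')+t(p)-t(p'),\,t(p),\,t(q)\}.
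\end{array}
\]
The weight of a path is the sum of the weights of its steps. A \emph{staircase} is a path with no diagonal step. We denote by $\sigma(p,q)$ the supremum of the weights of the staircases to $(p,q)$, and by $\rho(p,q)$ the supremum over all paths to $(p,q)$. The definition of $\sigma$ is symmetric in $A$ and $B$.

\section{Heights and Krull dimension}

This section proves the height formula and studies when it is exact.

\begin{thm}
Let $A$ and $B$ be $k$-algebras with $t(A)<\infty$, and let $P$ be a prime of $A\otimes B$ over $(p,q)$. Then
\[
\sigma(p,q)\ \leq\ \htt(P)-\delta(P)\ \leq\ \rho(p,q)\ \leq\ \sigma(p,q)+\partial(p).
\]
\end{thm}

We need two lemmas, one to construct chains and one to bound them.

\begin{lem}
Consider a horizontal or vertical step of weight $m+1$ from $(p,q)$ to $(p',q')$, and a prime $P'$ over $(p',q')$. There is a chain $P_0\subset\dots\subset P_m\subset P'$ with every $P_i$ over $(p,q)$.
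\end{lem}

\pf The argument does not use $t(A)<\infty$, so we may assume the step is horizontal. We may then replace $B$ by $L:=\kappa(q)$.

Choose a valuation ring $V$ of $\kappa(p)$ dominating $(A/p)_{p'}$, and $u_1,\dots,u_m\in V$ with residues algebraically independent over $\kappa(p')$. For $0\leq j\leq m$, let $N_j$ be the contraction to $A[m]$ of the prime $(X_1-u_1,\dots,X_j-u_j)$ of $\kappa(p)[m]$. Then $N_0\subset\dots\subset N_m$, and each $N_j$ lies over $p$. Reducing a relation $f(u_1,\dots,u_m)=0$ to $\kappa(V)$ shows that $N_m\subset p'[m]$.

Since $m\leq t(q)$, we can embed $k[X_1,\dots,X_m]$ in $L$. The resulting map $A[m]\to A\otimes L$ is flat, and the contraction of $P'$ contains $p'[m]$. Going-down gives the required chain. \epf

\begin{lem}
Let $P_0\subset\dots\subset P_n$ be a chain in $A\otimes B$. Let $w$ be the weight of the path formed by the distinct pairs over which the $P_i$ lie. Then
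\[
n\leq w+\delta(P_n)-\delta(P_0).
\]
\end{lem}

\pf By adding inequalities, it suffices to treat one inclusion $P\subset P'$, over $(p,q)$ and $(p',q')$. If the pairs coincide, then $\delta(P')\geq\delta(P)+1$. Otherwise we must show that $1+\delta(P)-\delta(P')$ is at most the weight of the step. Note that $\delta(P)-\delta(P')\leq\min\{t(p),t(q)\}$.

Suppose $q\subset q'$. Let $W$ be a valuation ring of $\kappa(P)$ dominating $((A\otimes B)/P)_{P'}$. Then $W\cap\kappa(q)$ dominates $(B/q)_{q'}$, so
\[
\td(\kappa(P'):\kappa(q'))\leq\td(\kappa(W):\kappa(q'))\leq\tau(q,q')+\td(\kappa(P):\kappa(q)).
\]
By Lemma 2.1, this says that
\begin{equation}
\delta(P)-\delta(P')\leq\tau(q,q')+t(p)-t(p').
\end{equation}
This settles the vertical and diagonal cases.

Suppose $q=q'$, and replace $B$ by $L:=\kappa(q)$. As $t(p)<\infty$, there is a finitely generated subextension $L_0$ of $L/k$ such that $\td(\kappa(p)L_0:L_0)=\td(\kappa(P):L)$, the compositum being taken in $\kappa(P)$. By Lemma 2.1, contracting to $A\otimes L_0$ leaves $\delta(P)$ unchanged and does not increase $\delta(P')$. So we may assume $t(L)<\infty$. Now (3.1), with the roles of the factors exchanged, gives $\delta(P)-\delta(P')\leq\tau(p,p')$. \epf

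\noindent{\bf Proof of Theorem 3.1.} Fix a staircase to $(p,q)$ of weight $w$. Descend from $P$ along a chain of length $\delta(P)$ over $(p,q)$. Then apply Lemma 3.2 to the steps of the staircase, from last to first. We obtain a chain of length $w+\delta(P)$, which proves the first inequality. The second follows from Lemma 3.3.

For the third, consider a diagonal step from $(a,b)$ to $(a',b')$, of weight $g$, and put $e:=t(a)-t(a')$. Choose a saturated chain $a=a_0\subset\dots\subset a_l=a'$, and let $d$ be the sum of its defects. Then $\sum_i(1+\tau(a_{i-1},a_i))=e-d$. Replace the step by the horizontal steps through the $(a_i,b)$, followed by the vertical step to $(a',b')$. The new steps have total weight at least
\[
\min\{e-d,\ 1+t(b)\}+1+\min\{\tau(b,b'),\ t(a')\}.
\]
If $e-d\leq1+t(b)$, this equals $1+\min\{\tau(b,b')+e,\ t(a)\}-d$, which is at least $g-d$. Otherwise it is at least $2+t(b)>g$. So the replacement loses at most $d$.

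Do this for every diagonal step of a path to $(p,q)$. The saturated chains used are non-overlapping parts of one saturated chain ending at $p$. The total loss is therefore at most $\partial(p)$. \epf

Take $A=k(X_1,\dots,X_n)$. Then $A\otimes B$ is a localization of $B[n]$ and all steps are vertical. We recover, for any $k$-algebra $B$,
\begin{equation}
\htt(q[n])=\sup_{q_0\subset\dots\subset q_r=q}\ \sum_{i=1}^r\bigl(1+\min\{\tau(q_{i-1},q_i),\,n\}\bigr).
\end{equation}
Grouping consecutive steps of the same type, and applying (3.2) to quotients of $A$ and $B$, we can now express $\sigma$ without valuations:
\[
\sigma(p,q)=\sup\ \sum_{i=1}^r\left(\htt\Bigl(\frac{p_i}{p_{i-1}}[t(q_{i-1})]\Bigr)+\htt\Bigl(\frac{q_i}{q_{i-1}}[t(p_i)]\Bigr)\right).
\]
Here $p_0\subseteq\dots\subseteq p_r=p$ and $q_0\subseteq\dots\subseteq q_r=q$, and an infinite $t(q_{i-1})$ is to be replaced by $t(A)$.

We say that the formula is \emph{exact} for $(A,B)$ if $\htt(P)=\sigma(p,q)+\delta(P)$ for every prime $P$ of $A\otimes B$. Taking the largest value of $\delta$ over each pair gives the following.

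\begin{cor}
Let $\Sigma:=\sup_{p,q}\bigl(\sigma(p,q)+\min\{t(p),t(q)\}\bigr)$. Then
\[
\Sigma\leq\dim(A\otimes B)\leq\Sigma+\max_p\partial(p).
\]
If the formula is exact for $(A,B)$, then $\dim(A\otimes B)=\Sigma$. $\diamondsuit$
\end{cor}

The next result shows that the defect is the true obstruction.

\begin{thm}
For a $k$-algebra $A$ with $t(A)<\infty$, the following are equivalent:

i) $A$ is defect-free;

ii) the formula is exact for $(A/I,B)$, for every proper ideal $I$ and every $B$;

iii) the formula is exact for $(A/p,V)$, for every prime $p$ and every rank-one valuation domain $V$ containing $k$.
\end{thm}

\pf Theorem 3.1 gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ is trivial.

Assume (iii). Let $p\subset p'$ be adjacent and $\tau:=\tau(p,p')$. Choose a valuation ring $V$ attaining $\tau$; it has finite rank. Its localization at its height-one prime still dominates the one-dimensional domain $(A/p)_{p'}$, and the residual transcendence degree does not decrease. So we may assume $V$ has rank one. Let $N$ be its maximal ideal. Since $\tau(0,N)=0$, we have $\sigma(p'/p,N)\leq2+\tau$.

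Let $P\subset P'$ be the kernels of the multiplication maps from $(A/p)\otimes V$ to $V$ and to $\kappa(V)$. By Lemma 2.1, $\delta(P)=t(p)$ and $\delta(P')=t(p')$. Hence
\[
\htt(P')\geq t(p)+1=\delta(P')+(2+\tau)+\partial(p,p').
\]
Exactness forces $\partial(p,p')=0$. \epf

If no condition is imposed on quotients, exactness can also come from the sharper bound $\rho$.

\begin{thm}
If $A[X,Y]$ is an AF-domain, then the formula is exact for $(A,B)$ for every $k$-algebra $B$.
\end{thm}

\pf The hypothesis gives $\htt(p[2])=t(A)-t(p)$ for all $p$. We show that a path $(p_0,q_0),\dots,(p_r,q_r)$ can be replaced by a staircase with the same endpoint and at least the same weight.

The steps that start at a pair with $t(q_i)\geq2$ are the first $j$ steps, for some $j\geq0$. Any later diagonal step has weight at most $2$, and we replace it by a horizontal step and a vertical step.

Suppose $j\geq1$. For $1\leq i\leq j$, put $\beta_i:=0$ if $q_{i-1}=q_i$, and $\beta_i:=1+\min\{\tau(q_{i-1},q_i),t(p_i)\}$ otherwise. By (2.1) and the definition of the weights, step $i$ has weight at most $t(p_{i-1})-t(p_i)+\beta_i$. So the first $j$ steps have total weight at most $t(A)-t(p_j)+\sum\beta_i$. Replace them as follows.
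\begin{itemize}
\item Move vertically from $(0,q_0)$ to $(0,q_{j-1})$ through the $q_i$. This has weight at least $\sum_{i<j}\beta_i$.
\item Move horizontally to $(p_j,q_{j-1})$. Since $t(q_{j-1})\geq2$, (3.2) allows us to do so with weight at least $\htt(p_j[2])=t(A)-t(p_j)$.
\item If $q_{j-1}\neq q_j$, move vertically to $(p_j,q_j)$. This has weight $\beta_j$.
\end{itemize}
Thus $\rho=\sigma$, and Theorem 3.1 applies. \epf

A domain $A$ of finite transcendence degree has $A[n]$ an AF-domain if and only if $\htt(p[n])+t(p)=t(A)$ for all $p$. So the hypothesis of Theorem 3.6 holds if $A$ or $A[X]$ is an AF-domain. When $A$ is an AF-domain, (2.1) and (3.2) give $\sigma(p,q)=\htt(q[t(A)])+\htt(p)$, and Corollary 3.4 becomes Wadsworth's formula [16, Theorem 3.7]. Example 5.3 will show that two indeterminates cannot be replaced by three.

Finally, catenarity forces exactness for arbitrary algebras.

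\begin{pro}
Suppose $A\otimes B$ satisfies $(Q_1)$, and let $P$ lie over $(p,q)$. Every staircase to $(p,q)$ that starts at a pair of minimal primes, and whose steps join adjacent primes, has weight $\htt(P)-\delta(P)$. In particular, the formula is exact for $(A,B)$.
\end{pro}

\pf Let $w$ be the weight. The proof of Theorem 3.1 produces a chain of length $w+\delta(P)$ from some prime $P_0$ to $P$. Any refinement of this chain determines the same staircase. By Lemma 3.3, the chain is saturated and $\delta(P_0)=0$. Hence $P_0$ is a minimal prime, and $(Q_1)$ gives $\htt(P)=w+\delta(P)$.

Such a staircase exists, because $\htt(p)+\htt(q)\leq\sigma(p,q)\leq\htt(P)<\infty$. Exactness follows from $w\leq\sigma(p,q)\leq\htt(P)-\delta(P)$. \epf

\section{Stably strong S-property and catenarity}

We now turn to Noetherian factors, under the following hypothesis.
\begin{itemize}
\item[(H)] $A$ and $B$ are Noetherian and $t(A)<\infty$. Either $k$ has characteristic zero, or $k$ is perfect and all residue fields of $A$ are finitely generated over $k$.
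\end{itemize}
Hypothesis (H) is preserved when indeterminates are adjoined to either factor. For domains, finiteness of one transcendence degree is necessary for all primes of $A\otimes B$ to have finite height [5, Proposition 4.1].

Put $R:=A\otimes B$ and, for $P$ over $(p,q)$,
\[
h(P):=\htt(p)+\htt(q)+\delta(P).
\]
In a Noetherian ring $\htt(p[n])=\htt(p)$. So (3.2) shows that $\tau$ vanishes on adjacent pairs and that $\sigma(p,q)=\htt(p)+\htt(q)$. Theorem 3.1 thus reads
\begin{equation}
h(P)\leq\htt(P)\leq h(P)+\partial(p),
\end{equation}
and exactness of the formula means that $\htt=h$.

\begin{lem}
Under (H), every local ring of $\kappa(p)\otimes\kappa(q)$ is a regular Noetherian local ring. Consequently, $QR_Q$ is finitely generated for every prime $Q$ of $R$.
\end{lem}

\pf The field $\kappa(p)$ has a finite separating transcendence basis $x$. So $\kappa(p)\otimes\kappa(q)$ is a directed union of finite \'etale algebras over the regular ring $k(x)\otimes\kappa(q)$. Each of its local rings is then a direct limit of regular local rings along flat local maps, under which the maximal ideal generates the maximal ideal. Such a limit is Noetherian [8, $0_{\rm III}$, 10.3.1.3] and regular. The last assertion follows because $p$ and $q$ are finitely generated. \epf

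Let $\widehat{R_Q}$ be the $Q$-adic completion of $R_Q$. As $QR_Q$ is finitely generated, $\widehat{R_Q}$ is a complete Noetherian local ring with the same quotients as $R_Q$ modulo powers of $Q$ [14, Tags 05GG, 05GH]. It follows that $\widehat{R_Q}/I\widehat{R_Q}$ is the completion of $(R/I)_Q$ for every ideal $I\subseteq Q$. The map $R_Q\to\widehat{R_Q}$ need not be flat.

\begin{thm}
Assume (H).

\noindent a) $A\otimes B$ is a stably strong S-ring.

\noindent b) For every prime $Q$ of $R$ and every prime $\fP$ of $\widehat{R_Q}$,
\[
\htt(Q)\geq\htt(\fP\cap R)+\dim(\widehat{R_Q}/\fP).
\]
If $Q$ is not minimal, equality holds for some $\fP$ with $\dim(\widehat{R_Q}/\fP)=1$.
\end{thm}

\pf a) Let $P\subset Q$ be adjacent. The two primes of $D:=(R/P)_Q$ are finitely generated, by Lemma 4.1. By Cohen's theorem $D$ is Noetherian, so $P[X]\subset Q[X]$ are adjacent. The same argument applies to $R[n]=A[n]\otimes B$.

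b) Put $S:=\widehat{R_Q}$ and $c:=\dim(S/\fP)$. If $c>0$, there is $f\in Q\setminus\fP$, because $QS$ is the maximal ideal. Some prime $\fP_1\supseteq\fP+fS$ has $\dim(S/\fP_1)=c-1$, and $\fP\cap R\subset\fP_1\cap R$. The inequality follows by induction on $c$.

If $Q$ is not minimal, choose $P\subset Q$ with $\htt(P)=\htt(Q)-1$. As in (a), $D:=(R/P)_Q$ is a one-dimensional Noetherian domain, and $S/PS=\widehat D$. A minimal prime of $\widehat D$ of dimension one contracts to zero in $D$, and it provides the required $\fP$. \epf

Here is the main theorem of this section.

\begin{thm}
Let $A$ and $B$ be domains satisfying (H). The following are equivalent:

i) $(A\otimes B)[n]$ satisfies $(Q_1)$ for every $n\geq0$;

ii) $A$ and $B$ are universally catenarian, and $A\otimes B$ satisfies $(Q_1)$;

iii) $A$ and $B$ are universally catenarian, and $\htt(P)=h(P)$ for every prime $P$ of $A\otimes B$.

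\noindent If the formal fibres of the local rings of $A$ and $B$ are Cohen--Macaulay, these are also equivalent to:

iv) $A$ and $B$ are universally catenarian, and $A\otimes B$ is locally Noetherian.
\end{thm}

The proof rests on two lemmas about completions. In both, $(A,p)$ and $(B,q)$ are arbitrary Noetherian local $k$-algebras, $Q$ is a prime of $R=A\otimes B$ over $(p,q)$ such that $R_Q/(p,q)R_Q$ is a regular Noetherian local ring, and $S:=\widehat{R_Q}$.

\begin{lem}
For every ideal $J\subseteq q$, the ring $S/JS$ is flat over $A$. The same holds with $A$ and $B$ exchanged. If a prime $\fP$ of $S$ contracts to $p'$ in $A$ and to $q'$ in $B$, then
\begin{equation}
\dim S_\fP=\dim A_{p'}+\dim B_{q'}+\dim S_\fP/(p',q')S_\fP,
\end{equation}
and the same identity holds for depth. In particular, $\dim S=h(Q)$.
\end{lem}

\pf Replacing $B$ by $B/J$, we may take $J=0$. The ring $R_Q/(p^n,q^n)R_Q$ is Noetherian by Cohen's theorem, and it is flat over $A/p^n$. Its completion $S_n:=S/(p^n,q^n)S$ is therefore flat over $A/p^n$. Now $S=\varprojlim S_n$. The limit of a surjective inverse system of flat $A/p^n$-modules is flat over the Noetherian ring $A$ [14, Tag 0912].

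For the identities, apply the dimension and depth formulas for flat local maps [12, Theorems 15.1 and 23.3] to $A_{p'}\to S_\fP$ and then to $B_{q'}\to S_\fP/p'S_\fP$. \epf

\begin{lem}
a) If $A$ and $B$ are universally catenarian domains, then $S$ is equidimensional. Hence $\htt(\fP)+\dim(S/\fP)=h(Q)$ for every prime $\fP$ of $S$.

\noindent b) If $A$ and $B$ have Cohen--Macaulay formal fibres, then the ring $S_\fP/(p',q')S_\fP$ in (4.2) is Cohen--Macaulay.
\end{lem}

\pf The ring $S$ is unchanged when $A,B$ are replaced by $\widehat A,\widehat B$. Write $\widehat A=A'/I$ and $\widehat B=B'/J$, with $A',B'$ complete regular local rings containing the prime field. Since $k$ is formally smooth over its prime field, the $k$-algebra structures lift to $A'$ and $B'$. Let $S'$ be the completion formed from $A'\otimes B'$, so that $S=S'/(I,J)S'$. By Lemma 4.4, $S'$ is Cohen--Macaulay of dimension $\dim A'+\dim B'+\delta(Q)$. Let $\fp,\fq$ be the contractions of $\fP$ to $\widehat A,\widehat B$.

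a) Suppose $\fP$ is minimal in $S$. By (4.2) for $(\widehat A,\widehat B)$, the primes $\fp$ and $\fq$ are minimal and $S_\fP/(\fp,\fq)S_\fP$ has dimension zero. By Ratliff's theorem [12, Theorem 31.7], $\widehat A$ and $\widehat B$ are equidimensional. So (4.2) for $(A',B')$ shows that the preimage of $\fP$ in $S'$ has height
\[
(\dim A'-\dim A)+(\dim B'-\dim B).
\]
As $S'$ is Cohen--Macaulay, $\dim(S/\fP)=h(Q)$. The second assertion follows because complete local rings are catenary.

b) By Lemma 4.4, dimension minus depth is additive in (4.2), and each of its terms is nonnegative. Applied to $(A',B')$, this shows that $S_\fP/(\fp,\fq)S_\fP$ is Cohen--Macaulay. Apply it next to $(\widehat A/p'\widehat A,\ \widehat B/q'\widehat B)$. The localizations of these two rings at $\fp$ and $\fq$ are Cohen--Macaulay by hypothesis. Hence so is $S_\fP/(p',q')S_\fP$. \epf

\noindent{\bf Proof of Theorem 4.3.} By Lemma 4.1, the two lemmas apply at every prime $Q$ of $R$, after localizing the factors.

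$(i)\Rightarrow(ii)$ Apply Proposition 3.7 to $A[n]\otimes B$ and a prime over $(p,0)$. Since $\tau$ vanishes on adjacent pairs, all saturated chains from $0$ to $p$ in $A[n]$ have the same length. So $A[n]$ is catenarian. The same argument applies to $B[n]$.

$(ii)\Rightarrow(iii)$ This is Proposition 3.7.

$(iii)\Rightarrow(i)$ Let $P\subset Q$ be adjacent in $R$ and put $S:=\widehat{R_Q}$. As in the proof of Theorem 4.2(b), there is a prime $\fP$ minimal over $PS$, with $\fP\cap R=P$ and $\dim(S/\fP)=1$. Let $P$ lie over $(p',q')$. Take systems of parameters of $A_{p'}$ and of $B_{q'}$, and lift one from $R_P/(p',q')R_P$. This gives $h(P)$ elements of $R_P$ generating an ideal with radical $PR_P$. The maximal ideal of $S_\fP$ is minimal over these elements, so $\htt(\fP)\leq h(P)$ by Krull's theorem. Lemma 4.5(a) yields $h(Q)\leq h(P)+1$. Since $\htt=h$, the ring $R$ satisfies $(Q_1)$.

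It remains to see that (iii) passes from $(A,B)$ to $(A[X],B)$. Let $Q$ be a prime of $R[X]$ over $P$. Put $\varepsilon:=0$ if $Q=P[X]$, and $\varepsilon:=1$ otherwise. By Theorem 4.2(a) and [11, Theorem 39], $\htt(Q)=\htt(P)+\varepsilon$. By Lemma 2.1, for $P$ over $(p,q)$,
\[
h(P)=\bigl(\htt(p)+t(p)\bigr)+\htt(q)-\td(\kappa(P):\kappa(q)).
\]
On passing from $P$ to $Q$, the bracket increases by $1$ and the last transcendence degree increases by $1-\varepsilon$. Thus $h(Q)=h(P)+\varepsilon=\htt(Q)$.

$(iv)\Rightarrow(iii)$ If $R_Q$ is Noetherian, then $\htt(Q)=\dim\widehat{R_Q}=h(Q)$.

$(iii)\Rightarrow(iv)$ Assume the formal fibres are Cohen--Macaulay. Let $Q$ lie over $(p,q)$, and put $T:=R_Q$ and $S:=\widehat{R_Q}$. By induction on height, we may assume that $R_P$ is Noetherian for all $P\subset Q$. We prove that $S$ is flat over $T$. It is then faithfully flat, and so $T$ is Noetherian.

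\medskip\noindent\emph{Step 1: $S_\fP$ is flat over $T$ for every nonmaximal prime $\fP$ of $S$.}
By Theorem 4.2(b), Lemma 4.5(a) and (iii), every prime $\fP'$ of $S$ satisfies
\begin{equation}
\htt(\fP')=h(Q)-\dim(S/\fP')\geq h(\fP'\cap R).
\end{equation}
Let $P:=\fP\cap R$ lie over $(p',q')$, and note that $P\subset Q$. Consider the local map
\[
F:=R_P/(p',q')R_P\ \longrightarrow\ G:=S_\fP/(p',q')S_\fP .
\]
Here $F$ is regular of dimension $\delta(P)$, and $G$ is Cohen--Macaulay by Lemma 4.5(b). Each minimal prime of $PG$ comes from a prime $\fP'\subseteq\fP$ with $\fP'\cap R=P$. By (4.2) and (4.3), it has height at least $\delta(P)$ in $G$. So a regular system of parameters of $F$ is a $G$-regular sequence. Hence $\Tor_1^F(\kappa(P),G)=0$, and $G$ is flat over $F$ by the local criterion [12, Theorem 22.3].

We now use the fibrewise criterion [14, Tag 00MP]. It says that if $C\to C'\to C''$ are local maps of Noetherian local rings, $C''$ is flat over $C$, and the map induced by $C'\to C''$ on the closed fibres over $C$ is flat, then $C''$ is flat over $C'$. By Lemma 4.4 it applies first to
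\[
B_{q'}\to R_P/p'R_P\to S_\fP/p'S_\fP,
\]
and then to $A_{p'}\to R_P\to S_\fP$. This proves Step 1. In particular, $S[1/f]$ is flat over $T$ for every $f\in Q$.

\medskip\noindent\emph{Step 2: $\Tor_i^T(N,S)=0$ for $i>0$ if each element of $N$ is killed by a power of $Q$.}
Both $T$ and $S$ are flat over $A$, so $\Tor_i^T(T/pT,S)=0$ for $i>0$. Likewise $T/pT$ and $S/pS$ are flat over $B$. Two changes of rings give
\[
\Tor_i^T(\kappa(Q),S)\cong\Tor_i^{T/(p,q)T}\bigl(\kappa(Q),\,S/(p,q)S\bigr).
\]
The right side vanishes for $i>0$, since $S/(p,q)S$ is the completion of the Noetherian ring $T/(p,q)T$. Step 2 follows by taking extensions and direct limits.

\medskip\noindent\emph{Step 3: $S$ is flat over $T$.}
Let $f_1,\dots,f_m\in Q$ generate $QT$. Let $\mathcal C_j$ be the class of $T$-modules in which every element is killed by a power of each of $f_1,\dots,f_j$. We show by descending induction on $j$ that $\Tor_i^T(N,S)=0$ for all $i>0$ and $N\in\mathcal C_j$. The case $j=m$ is Step 2. For $N\in\mathcal C_{j-1}$, there is an exact sequence
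\[
0\to N'\to N\to N[1/f_j]\to N''\to0
\]
with $N',N''\in\mathcal C_j$. The higher Tor modules vanish for $N'$ and $N''$ by induction, and for $N[1/f_j]$ by Step 1. They therefore vanish for $N/N'$, and then for $N$. The case $j=0$ is the required flatness. \epf

For domains $A$ and $B$, the ring $A\otimes B$ satisfies MPC if $k$ is algebraically closed or if both factors are integrally closed, and MPC passes to polynomial rings [5, Theorems 3.3 and 3.4, Remark 2.2]. In these cases $(Q_1)$ is the same as catenarity.

\begin{cor}
Let $k$ have characteristic zero. Let $A$ and $B$ be integrally closed Noetherian domains containing $k$, each of them excellent or Cohen--Macaulay. The following are equivalent:

i) $A\otimes B$ is catenarian;

ii) $A\otimes B$ is universally catenarian;

iii) $A\otimes B$ is locally Noetherian.
\end{cor}

\pf If $t(A)=t(B)=\infty$, all three conditions fail by [5, Proposition 4.1]. Otherwise Theorem 4.3 applies, since excellent domains and Cohen--Macaulay domains are universally catenarian and have Cohen--Macaulay formal fibres. \epf

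The last result of this section identifies the general fact behind [5, Example 5.5].

\begin{cor}
Let $A$ be a universally catenarian domain such that $(A,A)$ satisfies (H). The following are equivalent:

i) $A$ is an AF-domain;

ii) $(A\otimes B)[n]$ satisfies $(Q_1)$ for every $n$ and every universally catenarian Noetherian domain $B$ containing $k$;

iii) $A\otimes A$ satisfies $(Q_1)$.
\end{cor}

\pf Under (i), $A$ is defect-free, so (4.1) and Theorem 4.3 give (ii). Clearly (ii) implies (iii).

Assume (iii), and let $\Delta_p$ be the kernel of the multiplication map $A\otimes A\to\kappa(p)$. By Lemma 2.1, $\delta(\Delta_p)=t(p)$. Since $(A\otimes A)/\Delta_0\cong A$, we get
\[
2\htt(p)+t(p)=\htt(\Delta_p)\geq\htt(\Delta_0)+\htt(p)=t(A)+\htt(p).
\]
Thus $\htt(p)+t(p)\geq t(A)$. The reverse inequality follows from (2.1). \epf

\section{Examples}

The first two examples show that the error term in Theorem 3.1 depends on the pair of algebras and not merely on each of them. The third shows that Theorem 3.6 is sharp. Throughout, $k=\CC$.

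Let $\CC(x)\subseteq K\subseteq\CC((x))$ and $\CC(y)\subseteq L\subseteq\CC((y))$ be fields of finite transcendence degree. Then $V:=K\cap\CC[[x]]$ and $W:=L\cap\CC[[y]]$ are discrete valuation rings with residue field $\CC$. The primes of the domain $R:=V\otimes W$ are those over $(0,0)$, together with $xR$, $yR$ and $M:=(x,y)R$. Every prime other than $M$ satisfies $\htt=h$, since no path to its pair has a diagonal step.

We have $h(M)=2$ and $\widehat{R_M}=\CC[[x,y]]$. The height-one primes of this ring other than $(x)$ and $(y)$ are the kernels of the substitutions $x\mapsto\xi$, $y\mapsto\eta$, with $\xi,\eta$ nonzero in $z\CC[[z]]$. Let $E_{\xi,\eta}\subseteq\CC((z))$ be the compositum of the resulting images of $K$ and $L$. Theorem 4.2(b) and Lemma 2.1 give
\begin{equation}
\htt(M)=\max\Bigl\{2,\ 1+t(V)+t(W)-\min_{\xi,\eta}\td(E_{\xi,\eta}:\CC)\Bigr\}.
\end{equation}

\begin{example}
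There exist discrete valuation rings $V,W$ containing $\CC$, and a ring isomorphism $V\to W$ carrying $\CC$ onto $\CC$, such that $V\otimes W$ is locally Noetherian and universally catenarian of dimension $2$, while $V\otimes V$ is non-catenarian of dimension $3$.
\end{example}

Choose $c_1,c_2,\dots,c_1',c_2',\dots\in\CC$ algebraically independent over $\QQ$. Put $s:=\sum c_nx^n$ and $s':=\sum c_n'y^n$, and take $K:=\CC(x,s)$ and $L:=\CC(y,s')$. An automorphism of $\CC$ sending each $c_n$ to $c_n'$ induces the isomorphism $V\to W$.

By Puiseux's theorem, if $C\subseteq\CC$ is an algebraically closed subfield, then $C((z))$ is algebraically closed in $\CC((z))$. So the coefficients of a series that is algebraic over $\CC(x)$ lie in a field of finite transcendence degree over $\QQ$. Hence $t(V)=t(W)=2$.

Suppose that some $E_{\xi,\eta}$ has transcendence degree $2$. After a change of the parameter $z$, we may assume $\xi=z^N$. Then $\eta$ and $s'(\eta)$ are algebraic over $\CC(z^N,s(z^N))$. They therefore lie in $C[[z]]$, where $C$ is the algebraic closure of a finitely generated extension of $\QQ(c_1,c_2,\dots)$. The leading coefficient of $s'(\eta)-\sum_{i<n}c_i'\eta^i$ shows, by induction on $n$, that $c_n'\in C$. This contradicts the independence of the $c_n'$ over $\QQ(c_1,c_2,\dots)$.

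By (5.1), $\htt(M)=2$. So $\htt=h$ on $V\otimes W$, its dimension is $2$, and Theorem 4.3 applies. For $V\otimes V$, the choice $\xi=\eta=z$ in (5.1) gives $\htt(M)=3$. So this ring has dimension $3$, and it is not catenarian by Theorem 4.3. \epf

Consequently, no formula for $\dim(A\otimes B)$ and no criterion for catenarity can be stated for all algebras in terms of invariants of the separate ring extensions $k\subseteq A$ and $k\subseteq B$. This excludes, for instance, any combination of spectra, transcendence degrees and heights in polynomial rings. The next example computes the error term in a natural family.

\begin{example}
For a nonzero finite-dimensional $\QQ$-subspace $U$ of $\CC$, let $V_U:=\CC(x,\,e^{\alpha x}:\alpha\in U)\cap\CC[[x]]$. In $V_U\otimes V_{U'}$ one has
\[
\htt(M)=2+\max_{\lambda\in\CC\setminus\{0\}}\dim_\QQ(U\cap\lambda U').
\]
\end{example}

Ax's theorem [1] states that if $f_1,\dots,f_n\in z\CC[[z]]$ are linearly independent over $\QQ$, with $n\geq1$, then $\CC(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree at least $n+1$ over $\CC$. Let $m$ and $m'$ be the dimensions of $U$ and $U'$. Then $t(V_U)=m+1$ and $t(V_{U'})=m'+1$.

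If $\eta/\xi$ is not constant, then $U\xi+U'\eta$ has dimension $m+m'$, so $\td(E_{\xi,\eta}:\CC)\geq m+m'+1$. If $\eta=\lambda\xi$, then $\td(E_{\xi,\eta}:\CC)=1+\dim_\QQ(U+\lambda U')$. Substituting in (5.1) proves the assertion.

In particular, take $U=\QQ+\QQ\alpha$ and $U'=\QQ+\QQ\beta$ with $\alpha,\beta\notin\QQ$. The primes other than $M$ have height at most $3$. Moreover, $U=\lambda U'$ for some $\lambda$ exactly when $\alpha$ is a fractional linear transform of $\beta$ over $\QQ$. Hence
\[
\dim(V_U\otimes V_{U'})=
\begin{cases}
4&\text{if $1,\alpha,\beta,\alpha\beta$ are linearly dependent over $\QQ$,}\\
3&\text{otherwise.}
\end{cases}
\]
For $\alpha=e$ and $\beta=\pi$, deciding which case occurs is an open problem in transcendental number theory. \epf

\begin{example}
There exist a domain $A$ such that $A[X,Y,Z]$ is an AF-domain, and a discrete valuation ring $V$, for which the formula is not exact for $(A,V)$.
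\end{example}

Let $V$ be as in Example 5.1, with quotient field $K$, maximal ideal $N$ and residue map $v\mapsto\bar v\in\CC$. Let $F:=K(u)$, with $u$ an indeterminate. Let $T$ be the semilocalization of $F[z]$ at the primes $(z)$ and $(z-1)$. Set
\[
A:=\{f\in T:\ f(1)\in V\ \text{and}\ f(0)=\overline{f(1)}\}.
\]
The ideal $p:=z(z-1)T$ is contained in $A$, and $A/p\cong V$. Inverting any nonzero element of $p$ turns $A$ into the field $F(z)$. Thus the primes of $A$ are $0\subset p\subset m$, with transcendence degrees $4$, $2$ and $0$.

The valuation rings $T_{(z-1)}$ and $T_{(z)}$ have residue field $F$ and are centred at $p$ and $m$, respectively. Together with (2.1), this gives $\tau(0,p)=1$ and $\tau(0,m)=3$. Also $\tau(p,m)=0$. By (3.2), $\htt(p[3])=2$ and $\htt(m[3])=4$, so $A[3]$ is an AF-domain.

Let $P$ be the unique prime of $A\otimes V$ over $(m,N)$; it has $\delta(P)=0$. Since $t(V)=2$, the horizontal steps of a staircase to $(m,N)$ have total weight at most $\htt(m[2])=3$. There is at most one vertical step, and it has weight $1$. So $\sigma(m,N)\leq4$.

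On the other hand, $\htt(p\otimes V)\geq\sigma(p,0)=2$. The image of $P$ in $(A\otimes V)/(p\otimes V)\cong V\otimes V$ has height $3$, by Example 5.1. Therefore $\htt(P)\geq5$. \epf

\noindent{\bf References}

\begin{list}{}{\itemsep=1mm \parsep=0mm \labelsep=2mm \labelwidth=8mm \leftmargin=10mm}
\item[{[1]}] J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971) 252--268.
\item[{[2]}] S. Bouchiba, AF-domains and their generalizations, arXiv:0902.2466.
\item[{[3]}] S. Bouchiba, Krull dimension of tensor products of pullbacks, arXiv:0902.2467.
\item[{[4]}] S. Bouchiba, Local dimension theory of tensor products of algebras over a ring, arXiv:1702.01345.
\item[{[5]}] S. Bouchiba, D.E. Dobbs, S. Kabbaj, On the prime ideal structure of tensor products of algebras, J. Pure Appl. Algebra 176 (2002) 89--112; arXiv:math/0606689.
\item[{[6]}] S. Bouchiba, F. Girolami, S. Kabbaj, The dimension of tensor products of AF-rings, Lecture Notes Pure Appl. Math. 185, Dekker, New York, 1997, 141--154.
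\item[{[7]}] S. Bouchiba, F. Girolami, S. Kabbaj, The dimension of tensor products of $k$-algebras arising from pullbacks, J. Pure Appl. Algebra 137 (1999) 125--138.
\item[{[8]}] A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, Publ. Math. IH\'ES 11 (1961).
\item[{[9]}] W. Heinzer, C. Rotthaus, S. Wiegand, Integral domains inside Noetherian power series rings: constructions and examples, Math. Surveys Monogr. 259, Amer. Math. Soc., 2021.
\item[{[10]}] P. Jaffard, Th\'eorie de la dimension dans les anneaux de polyn\^omes, M\'em. Sc. Math. 146, Gauthier-Villars, Paris, 1960.
\item[{[11]}] I. Kaplansky, Commutative rings, rev. ed., University of Chicago Press, 1974.
\item[{[12]}] H. Matsumura, Commutative ring theory, Cambridge University Press, 1989.
\item[{[13]}] R.Y. Sharp, The dimension of the tensor product of two field extensions, Bull. London Math. Soc. 9 (1977) 42--48.
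\item[{[14]}] The Stacks Project Authors, The Stacks Project, stacks.math.columbia.edu.
\item[{[15]}] V.-H. Tran, T.N. Vo, T.M. Nguyen, Bouvier's conjecture and dimension sequences of unique factorization domains, arXiv:2609.01887.
\item[{[16]}] A.R. Wadsworth, The Krull dimension of tensor products of commutative algebras over a field, J. London Math. Soc. 19 (1979) 391--401.
\end{list}

\end{document}
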